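# Pseudogap and Sidebands in the Multicomponent Dynamical Keldysh Model with Finite Transferred Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an electron coupled through $n$ anticommuting matrices to Gaussian noise with correlator $\Delta^2e^{-\gamma|t|}\cos\omega_0t$. The commuting case has a closed solution, while for $n=2,3$ and $\omega_0\neq0$ the strong-coupling spectrum has been accessible only numerically or by uncontrolled approximations. We determine the bottom of the pseudogap for slow noise, retaining the full time ordering. Unless the damping dominates, the line shape is an explicit integral of Kummer functions, with central value proportional to $\omega_0^{(n-1)/2}$. For $\gamma\Delta^2\gg\omega_0^3$ the spectrum near the center is smooth. For $\gamma\Delta^2\ll\omega_0^3$ it is modulated by a universal periodic function, equal to $\frac\pi2|\cos(\pi\epsilon/\omega_0)|$ for $n=3$. Finally, for $\gamma=0$ and arbitrary coupling, the $\delta$-peaks of the commuting model become logarithmic singularities for $n=2$, and we find their amplitudes exactly.

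## 1. Introduction

Few problems of electron scattering by a random field allow the perturbation series to be summed completely. One of them is the Keldysh model [1]. Its time-dependent versions describe quantum dots with noisy gates [2,3], and its multicomponent versions are closely related to models of the pseudogap [4].

Kuchinskii and Sadovskii [5] solved the one-component model for noise with finite correlation time and finite transferred frequency $\omega_0$. Their solution is a line shape of the Kubo–Anderson type [6], with sidebands at multiples of $\omega_0$. They left open the pseudogap problem, where the Hamiltonians at different times do not commute.

Several recent papers address that problem. An approximate double series was proposed in Ref. [7] and compared with Monte Carlo data in Ref. [8]. Sadovskii [9] wrote the exact Green's function as a resolvent on a bosonic Fock space. For $\omega_0\ne0$ and strong noncommuting noise this resolvent was evaluated numerically, at a cost that grows with $\Delta^2/(\omega_0^2+\gamma^2)$. The results show a pseudogap that stays partly filled at the smallest $\gamma$, and a weaker modulation for two components than for one. Both effects were given only tentative explanations. For $\omega_0=0$, Bendjeddou, Efremov and Kiselev [10] obtained an exact continued fraction and the law by which slow noise fills the pseudogap (see also Ref. [11]).

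The present paper derives the law of filling for finite $\omega_0$, the corresponding line shape, and the form of the sidebands in the noncommuting model. The mechanism is Landau–Zener tunneling and Stückelberg interference [12] at the rare moments when the field nearly vanishes. The importance of such moments for transition probabilities under slow noise was noted in Ref. [13].

## 2. Multicomponent dynamical Keldysh model

The Hamiltonian and the correlator of the centered Gaussian noise are

$$H(t)=\xi M_0+\sum_{a=1}^nV_a(t)M_a,\qquad \{M_\mu,M_\nu\}=2\delta_{\mu\nu},\tag{1}$$

$$\langle V_a(t)V_b(0)\rangle=\delta_{ab}\Delta^2e^{-\gamma|t|}\cos\omega_0t.\tag{2}$$

The matrices $M_\mu$ are Hermitian, and $\xi$ is the band energy measured from the nested Fermi surface. The cases $n=1,2,3$ describe commensurate, incommensurate and spin fluctuations. Let $U(t,s)$ be the evolution operator and let $\mathrm{tr}$ be the trace normalized by $\mathrm{tr}\,1=1$. The spectral density is

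$$A(\epsilon,\xi)=\frac1{2\pi}\int dt\,e^{i\epsilon t}\,\mathrm{tr}\,\Pi\langle U(t,0)\rangle,\qquad \Pi=1+M_0 .\tag{3}$$

We write $\rho(\epsilon)=A(\epsilon,0)$, and $N(\epsilon)=\int d\xi\,A$ for the density of states in units of the free one. At $\xi=0$ every Wick term of $\langle U\rangle$ is a real multiple of the unit matrix. Thus $\rho$ is even, $\Pi$ may be dropped, and the $M_a$ may be taken to be Pauli matrices.

For static noise $\rho\propto|\epsilon|^{n-1}e^{-\epsilon^2/2\Delta^2}$. For $n=1$ and $\gamma=0$ the result of Ref. [5] is

$$\rho(\epsilon)=e^{-\Delta^2/\omega_0^2}\sum_kI_k(\Delta^2/\omega_0^2)\,\delta(\epsilon-k\omega_0).\tag{4}$$

For $\omega_0=0$ and $\gamma\ll\Delta$ the result of Ref. [10] is

$$\rho(0)\simeq\frac{\Gamma(\frac n2)\Gamma(\frac{4-n}6)}{\sqrt2\,\pi\Delta\,\Gamma(\frac{n+2}6)}\Big(\frac{\sqrt2\,\gamma}{3\Delta}\Big)^{(n-1)/3}.\tag{5}$$

Define the scales

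$$\epsilon_\gamma=(\gamma\Delta^2)^{1/3},\qquad\epsilon_\omega=(\omega_0\Delta)^{1/2},\qquad\epsilon_*=\max(\epsilon_\gamma,\epsilon_\omega),$$

of which the first was identified in Ref. [10]. For $n=2,3$ and $\gamma,\omega_0\ll\Delta$ we will establish three regimes.

| Damping | $\rho(\epsilon)$ near the center |
|---|---|
| $\epsilon_\gamma\ll\omega_0$ | $\rho_{\rm LZ}\,Q_n(\epsilon/\omega_0)$, Eqs. (22), (23) |
| $\omega_0\ll\epsilon_\gamma\ll\epsilon_\omega$ | $\rho_{\rm LZ}$, Eq. (16) |
| $\epsilon_\gamma\gg\epsilon_\omega$ | Eq. (5) |

We will use an exact form of adiabatic invariance. Let $H=\mathbf h(t)\cdot\mathbf M$ with smooth $\mathbf h\ne0$, and put $\hat H=H/|\mathbf h|$ and $D=H^{-1}\partial_t\hat H/2i$. Since $\partial_t\hat H$ anticommutes with $H$, we have $i[H,D]=\partial_t\hat H$. Hence

$$\frac d{dt}\,U^\dagger(\hat H-D)U=-U^\dagger\dot D\,U.\tag{6}$$

## 3. Slow fluctuations with finite transferred frequency

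### 3.1. Scaling limit

Put $\delta=\epsilon_*/\Delta$, $\alpha=(\epsilon_\gamma/\epsilon_*)^3$ and $\beta=(\epsilon_\omega/\epsilon_*)^2$, so that $\max(\alpha,\beta)=1$. The *slow limit* means $\delta\to0$ with $\alpha$ and $\beta$ converging. We measure $\xi$ and $1/t$ in units of $\epsilon_*$ and write $E=\epsilon/\epsilon_*$.

The field $X=V/\epsilon_*$ is part of a stationary Markov process $z=(X,p)$ driven by independent Brownian motions $B,B'$ in $\mathbb R^n$:

$$dX=(\beta p-\alpha\delta^2X)dt+\sqrt{2\alpha}\,dB,\qquad dp=-\delta^2(\beta X+\alpha p)dt+\sqrt{2\alpha}\,\delta\,dB'.\tag{7}$$

Indeed, $\delta X+ip$ is a complex Ornstein–Uhlenbeck process with rate $\alpha\delta^2+i\beta\delta=(\gamma+i\omega_0)/\epsilon_*$. The stationary law is $(\delta^2/2\pi)^{n/2}d\nu_\delta$, where $d\nu_\delta$ is the product of $e^{-\delta^2X^2/2}d^nX$ and the standard Gaussian law of $p$. Starting from $(X,p)$ we have

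$$X_t=r(t)X+\delta^{-1}e^{-\alpha\delta^2t}\sin(\beta\delta t)\,p+\zeta_t,\qquad r(t)=e^{-\alpha\delta^2t}\cos\beta\delta t,\tag{8}$$

where $\zeta_t$ is Gaussian with variance at most $2\alpha t$ per component. We denote by $\mathsf E$ the average at fixed initial $z$.

Define $\Phi_\delta$ by

$$A=\frac{\epsilon_*^{\,n-1}}{(2\pi\Delta^2)^{n/2}}\,\Phi_\delta(E,\xi).$$

Let $\varphi$ be real and smooth, with compact support in $(0,\infty)$. Put $\hat\varphi(E)=\int e^{iEt}\varphi\,dt$ and $W_\tau=\int\varphi(t-\tau)U(t,0)dt$. Stationarity gives the exact relation

$$K_\delta(\tau)\equiv\int dE\,e^{-iE\tau}|\hat\varphi|^2\Phi_\delta=\int d\nu_\delta\,\mathsf E\,\mathrm{tr}\,\Pi\,W_\tau W_0^\dagger.\tag{9}$$

**Only weak fields contribute.** Write $x=(X,\xi)$ and $[x]=(1+|x|^2)^{1/2}$. We show that, for every $J$ and all small $\delta$, there are constants $C,L$ independent of $\delta,\alpha,\beta$ such that

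$$\big(\mathsf E\|W_0\|^2\big)^{1/2}\le C[p]^L[x]^{-2},\qquad\|\mathsf EW_0\|\le C[p]^L[x]^{-J}.\tag{10}$$

Let $S^j$ be the class of finite sums of terms $\phi(t)p^\kappa f(x)$. Here $\phi$ is a test function with support in that of $\varphi$, $\kappa$ is a multi-index, and $f$ is a matrix function with $\|\partial^lf\|\le C_l[x]^{-j-|\kappa|-|l|}$. The generator of (7) is

$$\mathcal L=\alpha\nabla_X^2+\beta p\cdot\nabla_X+\delta^2\big(\alpha\nabla_p^2-\alpha X\cdot\nabla_X-\alpha p\cdot\nabla_p-\beta X\cdot\nabla_p\big).$$

Each of its terms maps $S^j$ into itself. Put $\mathcal I=H/[x]^2$, so that $\mathcal IH=1-[x]^{-2}$. For $F\in S^j$, Itô's formula for $F\mathcal IU$ gives

$$\int FU\,dt=\int F^\sharp U\,dt-i\sqrt{2\alpha}\int\big(\nabla_X(F\mathcal I)\cdot dB+\delta\nabla_p(F\mathcal I)\cdot dB'\big)U,$$

$$F^\sharp=F[x]^{-2}-i(\partial_t+\mathcal L)(F\mathcal I).$$

Here $F^\sharp\in S^{j+1}$, and the stochastic integrand belongs to $S^{j+2}$.

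On a bounded time interval and for small $\delta$ we have $r\ge\frac12$. Equation (8) then gives $[x]\le C[x_t][p][\zeta_t]$. Also $|p_t|\le|p|+|X|+|\zeta_t'|$, where $\zeta'_t$ is Gaussian with bounded variance. Thus every $F\in S^j$ obeys $(\mathsf E\|F(t,z_t)\|^2)^{1/2}\le C[p]^L[x]^{-j}$.

Start from $F=\varphi\in S^0$. Two iterations and the Itô isometry give the first bound in (10). The stochastic integrals have zero mean, so $J$ iterations give the second.

**Passage to the limit.** For fixed $(X,p)$ the path (8) converges, uniformly on bounded intervals, to

$$X+\beta pt+\sqrt{2\alpha}\,B_t.\tag{11}$$

By (10) the integrand of (9) is bounded by $C[p]^{2L}[x]^{-4}$, uniformly for bounded $\tau\ge0$. This is integrable over $X$ for $n\le3$, and over $(X,\xi)$ for $n\le2$. Hence $K_\delta(\tau)$ tends to the continuous function $K_0(\tau)$ obtained by inserting (11) and $\nu_0$ into (9).

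We apply Lévy's continuity theorem to the positive measures $|\hat\varphi|^2\Phi_\delta\,dE$, choosing $\hat\varphi$ nonzero on any prescribed interval. It follows that *for $n\le3$, $\Phi_\delta$ converges to a limit $\Phi_{\alpha\beta}$ that depends only on the limiting $\alpha$ and $\beta$. For $n\le2$ the same holds after integration over $\xi$.* Convergence here is weak, that is, after integration with any continuous function of $E$ of compact support.

**Other correlators.** The limit $\Phi_{01}$ also applies to any correlator $\Delta^2r_0(\omega_0t)$ with $r_0\in C^2$, $r_0(0)=1$ and $r_0''(0)=-1$. In this case $X_t=r_0(\delta t)X+Y_t$, where $Y$ is independent of $X$, $\dot Y$ has variance at most one, and $Y_t\to pt$. Two ordinary integrations by parts, as above, give

$$\|W_0\|\le C\int_{\mathrm{supp}\,\varphi}(1+|\dot X_t|)\,[x_t]^{-2}dt,\qquad|\dot X_t|\le|\dot Y_t|+\delta^2t|X|.$$

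The last term is absorbed by the weight $e^{-\delta^2X^2/2}$, and dominated convergence applies as before.

### 3.2. Exact line shape

Let $\epsilon_\gamma\ll\epsilon_\omega$, so that $(\alpha,\beta)\to(0,1)$. Put $v=|p|$ and $X=y+pt_0$ with $y\perp p$. Then $d^nX=v\,dt_0\,d^{n-1}y$, and along the path (11)

$$H=v(t+t_0)\sigma_z+m\sigma_x,\qquad m^2=\xi^2+y^2.$$

Here $\sigma_z=p\cdot\mathbf M/v$ and $\sigma_x=(\xi M_0+y\cdot\mathbf M)/m$ generate a Pauli algebra.

Let $\mathcal U(t)$ be the evolution operator for $t_0=0$, with $\mathcal U(0)=1$. Then $U(t,s)=\mathcal U(t+t_0)\mathcal U(s+t_0)^\dagger$. Plancherel's theorem in $t_0$ turns (9) into

$$\Phi_{01}=\Big\langle\int d^{n-1}y\;\frac v{2\pi}\,\mathrm{tr}\,\Pi\,\hat{\mathcal U}(E)\hat{\mathcal U}(E)^\dagger\Big\rangle_p.\tag{12}$$

The Fourier transform $\hat{\mathcal U}$ obeys $\partial_E\hat{\mathcal U}=(i/v)\sigma_z(E-m\sigma_x)\hat{\mathcal U}$, and is therefore smooth. This is the Dirac equation in a uniform field [14]. Its first component satisfies $s_1''=[\,i/v+(m^2-E^2)/v^2]s_1$, which reduces to Kummer's equation in the variable $-iE^2/v$. The solution is

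$$\hat{\mathcal U}(E)=\begin{pmatrix}s_1&\bar s_2\\s_2&\bar s_1\end{pmatrix}\hat{\mathcal U}(0),\qquad s_1=e^{iE^2/2v}F_0,\qquad s_2=\frac{imE}ve^{iE^2/2v}F_1,$$

$$F_j={}_1F_1\Big(j+\frac{im^2}{4v};\ j+\frac12;\ -\frac{iE^2}v\Big).\tag{13}$$

It remains to find $\hat{\mathcal U}(0)$. Since $\mathcal U(-t)=\sigma_z\mathcal U(t)\sigma_z$, it has the form $\mathrm{diag}(c,\bar c)$. The same reduction to Kummer's equation gives $\mathcal U_{11}=e^{-ivt^2/2}{}_1F_1(\lambda;\frac12;ivt^2)$, with $\lambda=im^2/4v$. We use

$$\int_{-\infty}^\infty e^{-st^2}{}_1F_1(\lambda;\tfrac12;ivt^2)\,dt=\sqrt\pi\,s^{\lambda-1/2}(s-iv)^{-\lambda}$$

and let $s\to iv/2$ from the right half-plane. This yields $|c|^2=(2\pi/v)e^{-\pi m^2/2v}$.

The product $\hat{\mathcal U}\hat{\mathcal U}^\dagger$ equals $|c|^2$ times

$$|s_1|^2+|s_2|^2+2\,\mathrm{Re}(s_1\bar s_2)\,\sigma_x-2\,\mathrm{Im}(s_1\bar s_2)\,\sigma_y.$$

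The last term is odd in $p$ and drops out of (12), while $\mathrm{tr}\,\Pi\sigma_x=\xi/m$. Restoring the units, we obtain the limiting line shape:

$$\boxed{A_{\rm LZ}(\epsilon,\xi)=\frac1{(2\pi\Delta^2)^{n/2}}\Big\langle\int d^{n-1}y\;R\Big\rangle_p}\tag{14}$$

$$R=e^{-\pi m^2/2v}\Big\{\Big|F_0+\frac{i\xi\epsilon}vF_1\Big|^2+\frac{y^2\epsilon^2}{v^2}|F_1|^2\Big\}.\tag{15}$$

Here $v=\omega_0\Delta|p|$, $p$ is a standard Gaussian vector in $\mathbb R^n$, and $E$ is replaced by $\epsilon$ in (13). For $n=1$ there is no integral over $y$.

For $n=2,3$ this function is continuous in $\epsilon$, and so is its integral over $\xi$ for $n=2$. Two bounds on $R$ show this.

- The differential equation gives $|s_1|^2+|s_2|^2\le e^{2m|E|/v}$. Hence $R\le2e^{-m^2/2v}$ for $m\ge3|E|$.
- For any $m$, integrate $\int e^{iEt}\mathcal U\,dt$ by parts in the region $|t|>2|E|/v+v^{-1/2}$, where $\|(E-H)^{-1}\|\le2/(v|t|)$. This gives $R\le C(1+E^2/v)$.

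Since $\langle1/v\rangle_p$ is finite for $n\ge2$, dominated convergence applies.

At $\epsilon=0$ we have simply $R=e^{-\pi m^2/2v}$, the square root of the Landau–Zener probability. The integral over $y$ is then Gaussian:

$$A_{\rm LZ}(0,\xi)=(2\pi\Delta^2)^{-n/2}\big\langle(2v)^{(n-1)/2}e^{-\pi\xi^2/2v}\big\rangle_p.$$

On the Fermi surface this gives

$$\boxed{\rho_{\rm LZ}=\frac{B_n}\Delta\Big(\frac{\omega_0}\Delta\Big)^{(n-1)/2},\qquad B_n=\frac{2^{3(n-1)/4}\,\Gamma(\frac{3n-1}4)}{(2\pi)^{n/2}\,\Gamma(\frac n2)}}\tag{16}$$

Thus $B_2=2^{3/4}\Gamma(5/4)/2\pi$ and $B_3=2/\pi^2$. The value $B_1=1/\sqrt{2\pi}$ is that of the static Keldysh model, as it must be.

For incommensurate fluctuations, integration over $\xi$ gives

$$N_{\rm LZ}(0)=\frac{\omega_0}{\sqrt{2\pi}\,\Delta}\qquad(n=2).\tag{17}$$

The pseudogap therefore stays filled as $\gamma\to0$. Reference [9] uses the amplitude $\Delta_S=\sqrt2\Delta$ and reports $N(0)=0.26$–$0.28$ at $\omega_0=0.5\Delta_S$ and small $\gamma$. Equation (17) gives $0.28$. Those parameters are not asymptotic, so the closeness may be partly accidental.

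## 4. Finite correlation time and the loss of modulation

Weak convergence does not exclude fine structure on the scale $\omega_0\ll\epsilon_*$. We now show that there is none if $\epsilon_\gamma/\omega_0\to0$ fails in the strong sense $\epsilon_\gamma\gg\omega_0$. In this section $\xi=0$ and $n=2,3$.

### 4.1. Dephasing

Let $t_\gamma$ be the time $1/\epsilon_\gamma$. We prove that there is $\theta<1$ such that, when $\gamma/\epsilon_\gamma$ and $\omega_0/\epsilon_\gamma$ are small enough,

$$\big\|\mathsf E\,[\,U(t_\gamma,0)\mid z_0,z_{t_\gamma}]\big\|\le\theta\quad\text{for all }z_0,z_{t_\gamma}.\tag{18}$$

For this proof take units with $\epsilon_\gamma=1$. Given the endpoints, $V=h+Y$. The conditional mean $h$ is a combination of the functions $e^{(\pm\gamma\pm i\omega_0)t}$. It therefore solves a linear fourth-order equation with bounded coefficients, and $\|\dot h\|_\infty+\|\ddot h\|_\infty\le C\|h\|_\infty$ on $[0,1]$. The law of the centered part $Y$ does not depend on the endpoints. As $\gamma,\omega_0\to0$, $Y$ tends in mean, uniformly on $[0,1]$, to $\sqrt2$ times a Brownian bridge.

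The evolution operator over $[0,1]$, as a functional of the field, obeys

$$\|U[h+g]-U[h+g']\|\le\int_0^1|g-g'|\,dt.$$

It thus suffices to treat the Brownian bridge.

Suppose that $|\mathsf E\,U[h_j+Y]e_j|\to1$ for some functions $h_j$ obeying the derivative bound and some unit vectors $e_j$. Then the variance of $U[h_j+Y]e_j$ tends to zero. Every ball in $L^1$ has positive probability for the bridge, so the Lipschitz bound implies

$$(U[h_j+g]-U[h_j+g'])e_j\to0\quad\text{for all }g,g'\in L^1.\tag{19}$$

After passing to a subsequence there are two cases.

1. The $h_j$ converge uniformly to some $h$. Take $g=-h$, and let $g'-g$ be a constant vector of length $\pi$. The two operators in (19) tend to $1$ and $-1$, a contradiction.
2. The norms $\lambda_j=\|h_j\|_\infty$ diverge, and $h_j/\lambda_j\to h$ uniformly, with $|h|\ge\frac12$ on some interval $I$. On $I$ both $D$ and $\dot D$ are $O(1/\lambda_j)$, so by (6) $U^\dagger\hat HU$ is constant up to $o(1)$. Take $g=0$, and $g'=\pi h/(|h||I|)$ on $I$ and zero elsewhere. In the interaction picture, $g'$ multiplies the evolution across $I$ by $e^{-i\pi\hat H}+o(1)=-1+o(1)$. This again contradicts (19).

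This proves (18).

### 4.2. Pointwise limit and the floor of the pseudogap

Return to the units of Section 3.1, where $t_\gamma=\alpha^{-1/3}$, and let $\varphi$ be supported in $(0,1)$. For $\tau\ge0$ factorize

$$W_{\tau+1}W_0^\dagger=W'\,U(\tau+1,1)\,W''.$$

Here $W'$ involves only times after $\tau+1$, and $W''$ only times before $1$. Given $z_1$ and $z_{\tau+1}$, the three factors are independent.

The means of the outer factors are bounded by $\chi(z)=C[p]^L[X]^{-4}$, according to (10). For $W''$ we apply (10) to the reversed process, which is (7) with $p\to-p$. We split the middle factor into blocks of length $t_\gamma$, condition on their endpoints, and apply (18). The result is

$$|K_\delta(\tau+1)|\le\theta^{\lfloor\tau/t_\gamma\rfloor}\int d\nu_\delta\,\chi(z_0)\,\mathsf E\chi(z_\tau).$$

Put $\sigma^2=(1-r(\tau)^2)/\delta^2$. In the stationary state, $\delta X_0$ and $(X_\tau-rX_0)/\sigma$ are independent standard Gaussian vectors. Given these, $p_0$ and $p_\tau$ have variance at most one, and means that are linear in the two vectors with coefficients of modulus at most one. The Gaussian densities therefore absorb the powers of $p$, and

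$$|K_\delta(\tau+1)|\le C\,\theta^{\lfloor\tau/t_\gamma\rfloor}\min(1,\sigma^{-n}).\tag{20}$$

If $\alpha$ has a positive limit, the first factor provides an integrable bound. If $\alpha\to0$, then $\beta=1$ and $\sigma\ge|\sin\delta\tau|/\delta$. In that case the range $\tau_1<\tau<\pi/2\delta$ contributes at most $C\tau_1^{1-n}$ to $\int|K_\delta|d\tau$. The half-period centered at $j\pi/\delta$, $j\ge1$, contributes at most $C\theta^{\lfloor(j-1/2)\pi\epsilon_\gamma/\omega_0\rfloor}$. The sum over $j$ tends to zero when $\epsilon_\gamma/\omega_0\to\infty$.

In both cases $K_\delta\to K_0$ in $L^1$. Consequently, *for $\epsilon_\gamma\gg\omega_0$ the function $\Phi_\delta(E,0)$ converges to $\Phi_{\alpha\beta}(E,0)$ uniformly on bounded intervals of $E$.*

The limit is positive at $E=0$. For $\alpha=0$ this is (16). For $\alpha>0$ we use Gordin's martingale decomposition [15]. By (18), $\psi(z)=\int_0^\infty\mathsf E\,U(t,0)dt$ is bounded uniformly in $\delta$, and

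$$\Lambda_t=\int_0^tU(s,0)\,ds+\psi(z_t)U(t,0)$$

is a martingale. Its increments over unit intervals are orthogonal and have equal stationary mean square. Computing the growth rate of $\langle\mathrm{tr}\,|\int_0^tU|^2\rangle$ then gives

$$2\pi\Phi_\delta(0,0)=\int d\nu_\delta\,\mathsf E\,\mathrm{tr}\,|\Lambda_1-\Lambda_0|^2.$$

By Fatou's lemma the limit is at least the same expression for the path (11). For that path $\psi$ solves the elliptic equation $(\alpha\nabla_X^2+\beta p\cdot\nabla_X)\psi-i\psi H+1=0$. By Itô's formula the expression can vanish only if $\nabla_X\psi\equiv0$. This would require $i\psi H=1$ for all $X$, which is impossible.

The set of allowed $(\alpha,\beta)$ is compact. Hence there are constants $c,C>0$ such that, throughout the region $\gamma,\omega_0\ll\Delta$, $\gamma\Delta^2\gg\omega_0^3$,

$$\boxed{c\le\frac{\Delta\,\rho(0)}{\max\{(\gamma/\Delta)^{1/3},\ (\omega_0/\Delta)^{1/2}\}^{\,n-1}}\le C}\tag{21}$$

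For $\epsilon_\gamma\gg\epsilon_\omega$ the limit is the same as for $\omega_0=0$, so (5) applies. For $\omega_0\ll\epsilon_\gamma\ll\epsilon_\omega$ we have $\rho(0)\simeq\rho_{\rm LZ}$, independent of $\gamma$.

The condition $\epsilon_\gamma\sim\omega_0$ is the one proposed in Refs. [7,8] for the crossover to the $\omega_0=0$ continued fraction. The modulation does disappear there. At the bottom of the pseudogap, however, the continued fraction is still too small by a factor of order $(\epsilon_\omega/\epsilon_\gamma)^{n-1}$, and it becomes valid only for $\epsilon_\gamma\gg\epsilon_\omega$.

## 5. Coherent fluctuations

We keep $\xi=0$ and use Pauli matrices. For $\gamma=0$ the field moves along an ellipse with period $T$, and the evolution operator over a period has eigenvalues $e^{\mp2\pi i\mu}$, with $|\mu|\le\frac12$.

Let $\Sigma$ be the Pauli matrix along the normal to the ellipse, and let $U_h$ be the evolution operator over any half-period. Since $H(t+T/2)=\Sigma H(t)\Sigma$, the evolution over a full period is $-(i\Sigma U_h)^2$. Hence

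$$\sin^2\pi\mu=f^2,\qquad f=\mathrm{tr}\,(i\Sigma U_h).$$

### 5.1. Universal modulation for slow fluctuations

Let $n=2,3$, and first take $\gamma=0$. In the units of Section 3.1, $T=2\pi/\delta$ and $W_{jT}=W_0U(T,0)^j$. Being a real linear combination of $SU(2)$ matrices, $W_0$ satisfies $W_0^\dagger W_0=|W_0|^2\cdot1$. Equation (9) therefore gives

$$\int dE\,|\hat\varphi|^2\cos\frac{2\pi j\epsilon}{\omega_0}\,\Phi_\delta=\int d\nu_\delta\,|W_0|^2\cos2\pi j\mu.$$

By (10), $|W_0|^2e^{-\delta^2X^2/2}$ converges in $L^1(d\nu_0)$. So we only need the limiting distribution of $\mu$.

Take $U_h=U(T/4,-T/4)$, with $\sigma_z$ along $p$ and $\sigma_x$ along $y$, as in Section 3.2. Then $\Sigma=\sigma_y$ and $f=\mathrm{Re}\,w$, where $w=(U_h)_{21}$.

Fix $(X,p)$ and a large $L$. For $L\le|t|\le T/4$ we have $|X_t|\ge c|t|$. The quantity $X_t\wedge\dot X_t$ is conserved, so $D=O(|t|^{-3})$ and $\dot D=O(t^{-4})$. Also $\hat H=\pm\sigma_z+O(1/|t|)$. By (6), the evolution in each of these two regions commutes with $\sigma_z$ up to $O(1/L)$, uniformly in $\delta$. Letting $\delta\to0$ and then $L\to\infty$, we draw two conclusions.

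1. On $|t|\le L$ the evolution tends to that of the Landau–Zener problem, whose probability of keeping $\sigma_z$ is $e^{-\pi y^2/v}$ [12]. Thus $|w|^2\to1-q^2$, where $q=e^{-\pi y^2/2v}$.
2. The shift $v\to v+\delta^2s$ adds $\delta s\sin(\delta t)\sigma_z$ to $H$. It changes $U_h$ into $e^{-is\sigma_z}U_he^{is\sigma_z}+o(1)$, and so multiplies $w$ by $e^{2is}$.

The same shift changes any fixed integrable weight by $o(1)$ in $L^1$. The integral of $(w/|w|)^k$ against such a weight thus equals $e^{2iks}$ times itself, up to $o(1)$, and tends to zero for $k\neq0$.

In the limit, then, $\sin\pi\mu=\sqrt{1-q^2}\cos\vartheta$, with $\vartheta$ uniform and independent of $(X,p)$. Since $q$ does not depend on $t_0$, the integration over $t_0$ goes as in Section 3.2:

$$\int dE\,|\hat\varphi|^2\cos\frac{2\pi j\epsilon}{\omega_0}\,\Phi_\delta\ \to\ \int dE\,|\hat\varphi|^2\Big\langle\int d^{n-1}y\,R\,\langle\cos2\pi j\mu\rangle_\vartheta\Big\rangle_p.$$

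This limit is unchanged for $\gamma>0$ with $\epsilon_\gamma\ll\omega_0$. By (8), for fixed $(X,p)$ the damping changes $U(t,0)$ at times $t=O(T)$ by $O\big((\epsilon_\gamma/\omega_0)^{3/2}\big)$ in mean. Large $(X,p)$ contribute uniformly little to (9), by the Cauchy–Schwarz inequality, stationarity and (10).

Replacing $\varphi$ by $\varphi+\varphi(\cdot-\tau)$ multiplies $|\hat\varphi|^2$ by $2+2\cos E\tau$. Lévy's theorem, applied with the positive weight $1+\cos(2\pi j\epsilon/\omega_0)$, then allows us to replace $|\hat\varphi|^2$ by the indicator of $|E|<\eta$.

As $\eta\to0$ we have $R\to q$. Under the normalized weight $q\,d^{n-1}y$, the variable $q$ has density $(-\ln q)^{(n-3)/2}/\Gamma(\frac{n-1}2)$ on $(0,1)$, for every $v$. At fixed $q$, the density of $\mu$ is $\cos\pi\mu/\sqrt{\cos^2\pi\mu-q^2}$ wherever the root is real.

We integrate over $q=\cos\pi\mu\,\sin\phi$ and recall that $\rho$ is even. For every continuous function $g$ of period one we obtain

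$$\lim_{\eta\to0}\ \lim_{\delta\to0}\ \frac1{2\eta\epsilon_\omega\rho_{\rm LZ}}\int_{|\epsilon|<\eta\epsilon_\omega}g\Big(\frac\epsilon{\omega_0}\Big)\rho(\epsilon)\,d\epsilon=\int_0^1g(x)Q_n(x)\,dx,\tag{22}$$

$$\boxed{Q_2(x)=\frac{|\cos\pi x|}{\sqrt\pi}\int_0^{\pi/2}\frac{d\phi}{\sqrt{-\ln(|\cos\pi x|\sin\phi)}},\qquad Q_3(x)=\frac\pi2|\cos\pi x|}\tag{23}$$

These functions replace the comb of $\delta$-peaks in (4). Their first harmonic $\int_0^1Q_n\cos2\pi x\,dx$ equals the mean of $q^2$, which is $3^{-(n-1)/2}$. The modulation thus weakens with each added component, in line with the observation of Ref. [9]. Near $x=0$ we have $Q_2\simeq\sqrt{2/\pi}\,\ln(1/|x|)$.

### 5.2. Sideband singularities at arbitrary coupling

The logarithm is not special to slow noise. Let $\gamma=0$ and $\omega_0=1$, with $\Delta$ arbitrary. Up to a rotation and a uniformly distributed shift of time,

$$H=\mathbf h\cdot\boldsymbol\sigma,\qquad\mathbf h=(a\cos t,\ b\sin t,\ 0),\qquad0\le b\le a.$$

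The semi-axes $a,b$ are the singular values of a Gaussian $n\times2$ matrix. For $n=2$ their density is

$$\mathcal P(a,b)=\Delta^{-4}(a^2-b^2)e^{-(a^2+b^2)/2\Delta^2}.$$

For $n=3$ it has an extra factor proportional to $ab$.

Let $\Psi=\sum_kc_ke^{-i(k+\mu)t}$ be a normalized Floquet solution; the other one is $\sigma_y\bar\Psi$. After averaging over the time shift, one ellipse contributes

$$\tfrac12\sum_k|c_k|^2\big[\delta(\epsilon-k-\mu)+\delta(\epsilon+k+\mu)\big]$$

to $\rho$. For $\eta<\frac12$, its weight in the window $|\epsilon-k|<\eta$ is $Z_k=\frac12(|c_k|^2+|c_{-k}|^2)$ if $|f|<\sin\pi\eta$, and zero otherwise. At $b=0$ every normalized solution has $|c_k|^2=J_k(a)^2$. Hence $Z_k\to J_k(a)^2$ as $b\to0$.

Take $f=\mathrm{tr}\,i\sigma_zU(\pi,0)$. It is odd in $a$ and in $b$, and each of its derivatives is bounded. So $f=ab\tilde f$, where $\tilde f$ is smooth with bounded derivatives. First order in $b$ gives $\tilde f(a,0)=-\pi J_1(2a)/a$.

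Put $b=\kappa a$ and $G_\kappa(a)=f/\kappa=a^2\tilde f(a,\kappa a)$. The essential point is that all positive zeros of $G_\kappa$ are simple, uniformly in $\kappa$:

$$\max(|G_\kappa|,|G_\kappa'|)\ge\frac{a^2t_1^5}{160},\qquad t_1=\frac1{4(1+a)}.\tag{24}$$

**Derivation of (24).** It suffices to take $b>0$. We reduce the problem to a quarter-period, as is standard for the Rabi problem [16]. The symmetry $H(\pi-t)=-\sigma_xH(t)\sigma_x$ gives $U(\pi,\pi/2)=\sigma_xU(0,\pi/2)\sigma_x$. Therefore $f=-\mathbf s\cdot\mathbf s'$, where $\mathbf s$ and $\mathbf s'$ solve $\dot{\mathbf s}=2\mathbf h\times\mathbf s$ with $\mathbf s(0)=\hat y$ and $\mathbf s'(\pi/2)=\hat x$. Rescaling $\mathbf h$ gives, at fixed $\kappa$,

$$a\,\partial_af=-2\int_0^{\pi/2}|\mathbf h|\ \mathbf e\cdot(\mathbf s\times\mathbf s')\,dt,\qquad\mathbf e=\mathbf h/|\mathbf h|.\tag{25}$$

The vector $\mathbf e$ turns through $\pi/2$, with angular velocity $\Omega=ab/|\mathbf h|^2\ge b/a$. Define $\sin\chi=\mathbf e\cdot\mathbf s$ and $\sin\chi'=\mathbf e\cdot\mathbf s'$, so that $\chi(0)=\chi'(\pi/2)=0$. Precession does not change these angles, and

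$$|\dot\chi|=\Omega\sqrt{1-s_z^2/\cos^2\chi}\le\Omega\Big(1-\frac{s_z^2}{2\cos^2\chi}\Big).$$

The same holds for $\chi'$. We estimate the subtracted term at each end of the interval.

- For $t\le t_1$, the relations $\dot s_z(0)=2a$ and $|\ddot{\mathbf s}|\le2a+4a^2$ give $s_z\ge at$.
- For $u=\pi/2-t\le t_1$, the part of $\mathbf s'$ transverse to $\hat x$ is at most $2bu$. Hence $ds_z'/du=2h_ys_x'-2h_xs_y'\ge b$, and $\cos\chi'\le(b/a)\cot u+2bu\le2b/(au)$. Thus $s_z'/\cos\chi'\ge au^2/2$.

For any $t$, either $[0,t]$ contains the first of these intervals or $[t,\pi/2]$ contains the second. Integration gives

$$|\chi(t)|+|\chi'(t)|\le\frac\pi2-d,\qquad d=\frac{ab\,t_1^5}{40}.$$

Now suppose that $|f|\le d/4$. Then $|\chi|+|\chi'|+|\arcsin f|\le\pi/2-d/2$. For three coplanar unit vectors this sum is at least $\pi/2$, because the acute angles between three lines in a plane add up to at most $\pi$. Turning $\mathbf e$ by some angle changes each of $\chi,\chi'$ by at most that angle. So $\mathbf e$ always makes an angle of at least $d/4$ with the plane of $\mathbf s$ and $\mathbf s'$.

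The triple product in (25) therefore keeps its sign and has modulus at least $d/8$. Since $\int_0^{\pi/2}|\mathbf h|dt\ge a$, we get $|\partial_af|\ge d/4$. Dividing by $\kappa$ proves (24).

**Weight of a sideband.** For $n=2$ define

$$I(\kappa,\sigma)=\frac1\sigma\int_{|G_\kappa|<\sigma}da\;a\,\mathcal P(a,\kappa a)\,Z_k.$$

Choose $a_0$ so that $|\tilde f|\ge1$ for $a\le a_0$; this is possible since $\tilde f(0,0)=-\pi$. The region $a\le a_0$ contributes $O(\sigma)$ to $I$.

For $a\ge a_0$ we use (24) together with $|G_\kappa''|\le C(1+a)^2$. If $\sigma$ is below the bound in (24), then $G_\kappa$ is monotone, with slope at least half that bound, on an interval of polynomially small length around each point of the set $|G_\kappa|<\sigma$. So this set has length at most $C(1+l)^L\sigma$ in $[l,l+1]$. For larger $\sigma$ the same estimate is trivial.

The Gaussian factor makes the sum over $l$ converge uniformly. Hence $I\le C\min(1,1/\sigma)$. As $\kappa,\sigma\to0$, only the zeros $a_m=j_m/2$ of $G_0=-\pi aJ_1(2a)$ contribute, where $j_m$ are the positive zeros of $J_1$:

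$$I\to I_0=\frac1\pi\sum_m\mathcal P(a_m,0)\frac{J_k(a_m)^2}{|J_0(2a_m)|}.$$

With $\eta'=\sin\pi\eta$, the total weight in the window is

$$\int_0^1d\kappa\,\frac{\eta'}\kappa\,I\Big(\kappa,\frac{\eta'}\kappa\Big)=\eta'\,(I_0+o(1))\ln\frac1{\eta'}.$$

Restoring the units, we find for $n=2$, for every integer $k$ and every ratio $\Delta/\omega_0$, as $\eta\to0$:

$$\boxed{\frac1{2\eta}\int_{|\epsilon-k\omega_0|<\eta}\rho\,d\epsilon=(C_k+o(1))\ln\frac{\omega_0}\eta,\qquad C_k=\frac{\omega_0^3}{8\Delta^4}\sum_{m=1}^\infty j_m^2\,e^{-j_m^2\omega_0^2/8\Delta^2}\,\frac{J_k(j_m/2)^2}{|J_0(j_m)|}}\tag{26}$$

This is the noncommuting counterpart of (4). For $n=3$ the extra factor $ab=\kappa a^2$ cancels $1/\kappa$, and the same window average stays bounded.

Equation (26) provides an independent check of Sections 3.2 and 5.1. For $\Delta\gg\omega_0$ the sum becomes an integral over $a=j_m/2$, with spacing $\pi/2$. There $|J_0(2a)|\simeq(\pi a)^{-1/2}$, and $J_k(a)^2$ averages to $1/(\pi a)$. We obtain

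$$C_k\simeq2^{1/4}\pi^{-3/2}\,\Gamma(5/4)\,\omega_0^{1/2}\Delta^{-3/2}=\sqrt{2/\pi}\,\rho_{\rm LZ},$$

which is exactly the coefficient of the logarithm in $\rho_{\rm LZ}Q_2$.

## 6. Conclusions

A finite transferred frequency changes the bottom of the pseudogap qualitatively. It introduces the scale $(\omega_0\Delta)^{1/2}$ and a residual spectral density (16) that survives as $\gamma\to0$. The associated line shape (14) is universal for slow differentiable Gaussian noise. Damping acts in two stages: it erases the modulation (23) at $\gamma\Delta^2\sim\omega_0^3$, and it starts to control the filling only at $\gamma\Delta^2\sim(\omega_0\Delta)^{3/2}$. For $\gamma=0$ the sidebands are $\delta$-peaks for one component, logarithmic singularities for two, and bounded in the mean for three.

These results do not amount to a closed Green's function for all parameters. Apart from Section 5.2 they are leading asymptotics for slow noise, without convergence rates. Pointwise convergence was shown only on the Fermi surface and for $\epsilon_\gamma\gg\omega_0$. Elsewhere, Eqs. (14) and (17) describe the spectrum averaged over an arbitrarily small fixed fraction of $\epsilon_\omega$. Explicit expressions in the two crossover regions, $\epsilon_\gamma\sim\omega_0$ and $\epsilon_\gamma\sim\epsilon_\omega$, remain to be found.

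## References

1. L. V. Keldysh, doctoral dissertation, Lebedev Physical Institute (1965); A. L. Efros, Sov. Phys. JETP **32**, 479 (1971).
2. M. N. Kiselev and K. Kikoin, arXiv:0901.2246.
3. D. V. Efremov and M. N. Kiselev, SciPost Phys. Lect. Notes **65** (2022).
4. M. V. Sadovskii, Sov. Phys. JETP **50**, 989 (1979); J. Schmalian, D. Pines and B. Stojković, Phys. Rev. B **60**, 667 (1999).
5. E. Z. Kuchinskii and M. V. Sadovskii, *Generalized dynamical Keldysh model*, arXiv:2401.08118.
6. R. Kubo, J. Phys. Soc. Jpn. **9**, 935 (1954); P. W. Anderson, *ibid.* **9**, 316 (1954).
7. E. Z. Kuchinskii and M. V. Sadovskii, *Dynamic pseudogap model*, arXiv:2608.19592.
8. M. V. Sadovskii, *Dynamic pseudogap model: analytic results vs Monte Carlo numerics*, arXiv:2610.33436.
9. M. V. Sadovskii, *Exact solution of the dynamic pseudogap model: Fock-space formalism for Gaussian fluctuations*, arXiv:2611.01574.
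10. F. Z. Bendjeddou, D. V. Efremov and M. N. Kiselev, *Dynamical Keldysh model for colored noise and finite relaxation rate*, arXiv:2611.08280.
11. M. N. Kiselev, *Time evolution in the multi-component dynamical Keldysh models*, arXiv:2610.38338.
12. C. Zener, Proc. R. Soc. A **137**, 696 (1932); S. N. Shevchenko, S. Ashhab and F. Nori, Phys. Rep. **492**, 1 (2010).
13. Z.-X. Luo and M. E. Raikh, *Landau–Zener transition driven by a slow noise*, arXiv:1610.04806.
14. F. Sauter, Z. Phys. **69**, 742 (1931).
15. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
16. H.-J. Schmidt, J. Schnack and M. Holthaus, arXiv:1809.00558; H.-J. Schmidt, *The Rabi problem with elliptic polarization*, arXiv:2006.16948.
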